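\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{TA}{\sc theorem A}
\newtheorem{thm}{\sc theorem}[section]
\newtheorem{pro}[thm]{\sc proposition}
\newtheorem{lem}[thm]{\sc lemma}
\newtheorem{cor}[thm]{\sc corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{\sc definition}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diff}{Diff}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\S{{\bf S}}
\def\D{{\bf D}}
\def\F{{\mathcal F}}
\def\K{{\mathcal K}}
\def\P{{\mathcal P}}
\def\G{{\Gamma_1}}
\def\BG{{B\Gamma_1^+}}

\begin{document}

\title[Foliations with diffeomorphic leaves]{Minimal foliations of codimension one with pairwise diffeomorphic leaves.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every closed connected manifold of dimension at least 4 and of Euler characteristic zero, we build a smooth foliation of codimension one whose leaves are all dense and all diffeomorphic to one another. Its tangent field can be taken in any co-oriented homotopy class. Its Haefliger structure can be taken in any homotopy class induced from a 3-dimensional complex; for homotopies of class $C^1$, this is no restriction.
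\end{abstract}
\maketitle

\section{Introduction}

A \emph{formal foliation} on a closed manifold $M$ is a pair $(\xi,\tau)$ made of a Haefliger structure of codimension one, or $\G$-structure, and of a hyperplane field. A homotopy deforms the two members independently. Unless otherwise stated, these objects are smooth and co-oriented. Thurston \cite{T76} found a foliation in each homotopy class of formal foliations. His foliations have compact leaves, which Meigniez managed to avoid.

\begin{thm}[Meigniez \cite{Me}]\label{meigniez}
If $M$ is closed, connected and of dimension at least $4$, then each homotopy class of formal foliations contains a \emph{minimal} foliation, meaning one with only dense leaves.
\end{thm}

The leaves of a minimal foliation have the same closure, but as a rule not the same topology. The leaves with holonomy tend to differ from the others, as the cylinders of an Anosov foliation differ from its planes. On a simply connected manifold, there are always leaves with holonomy and leaves without. Our aim is to show that all the leaves can nevertheless be made diffeomorphic.

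Call a $\G$-structure on $M$ \emph{three-dimensional} if its classifying map $M\to\BG$ factors, up to homotopy, through a CW complex of dimension at most 3.

\begin{TA}
Let $M$ be a closed connected manifold of dimension at least $4$, and $(\xi,\tau)$ a formal foliation with $\xi$ three-dimensional. Then $(\xi,\tau)$ is homotopic to a minimal foliation whose leaves are \emph{pairwise diffeomorphic}.
\end{TA}

\begin{cor}\label{cor_exist}
A closed connected manifold of dimension at least $4$ carries a smooth foliation of codimension one with dense, pairwise diffeomorphic leaves if and only if its Euler characteristic vanishes. There is then one in each homotopy class of hyperplane fields.
\end{cor}

This applies to $\S^5,\S^7,\dots$ The bound on the dimension is sharp: by Novikov's theorem \cite{No}, every foliation of $\S^3$ has both a torus and a plane among its leaves.

\begin{cor}\label{cor_C1}
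On a closed connected manifold of dimension at least $4$, \emph{every} formal foliation of class $C^1$ is homotopic, in class $C^1$, to a smooth minimal foliation with pairwise diffeomorphic leaves.
\end{cor}

For homotopies of class $C^\infty$, I have not been able to remove the hypothesis on $\xi$, which theorem \ref{meigniez} does not need. I know of no $\G$-structure that violates it. It allows many nonzero Godbillon--Vey classes, and all of them in dimensions 4 and 5 (section \ref{complements}).

\medbreak
The earlier results on the topology of dense leaves that I know of mostly concern leaves of dimension two. Ghys \cite{Gh} and Cantwell--Conlon \cite{CC} determined the possible generic leaves. Closest to the present work, Gusm\~ao and Meni\~no Cot\'on \cite{GM1,GM2} control the nongeneric leaves too, on particular 3-manifolds, by gluing foliated pieces along transverse tori through suitably generic maps. We use the same idea in lemma \ref{cycles}.

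\medbreak
Here is the plan of the proof. A Morse--Smale flow gives a foliation with holes. We fill the holes by the method of Thurston and Meigniez, but with holonomy so chosen that every leaf of the local models is diffeomorphic to all the leaves in some open set. Then we make the foliation minimal by plugs in general position. Each leaf is now an infinite connected sum of leaves of the local models, along a graph with at most one cycle. By minimality, every type of summand occurs in every noncompact branch of this sum. The exceptional summands and the possible cycle are therefore absorbed, and a back-and-forth argument identifies any two leaves.

Section \ref{making} contains the construction. Sections \ref{gamma} and \ref{field} deal with the two homotopy classes. Section \ref{complements} derives the corollaries and discusses the hypothesis.

\subsection{Conventions and vocabulary.}
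We put $n:=\dim M$ and $d:=n-1$. The angle on $\D^2\setminus0$ is written $\theta$ and valued in $\R/\Z$. In a product with an interval or a circle, the last coordinate $y$ is the \emph{height}.

If $M$ is orientable, we orient it, and hence the leaves. A \emph{type} is then an oriented diffeomorphism class of connected $d$-manifolds, and connected sums are oriented. Otherwise, types and sums are unoriented. A leaf of a foliated manifold is \emph{frequent} if some nonempty open set is a union of leaves of its type.

\section{Making a foliation with diffeomorphic leaves.}\label{making}

In this section $M$ is closed, connected, of dimension $n\ge4$, and carries a nonsingular vector field $V$. We begin with three lemmas, which will serve to identify the leaves.

\medbreak
Consider a connected countable graph with a connected $d$-manifold, or \emph{piece}, at each vertex. For each end of each edge, embed $\D^d$ in the interior of the corresponding piece, the balls in any one piece being disjoint and locally finite. The \emph{sum along the graph} is obtained by removing the open balls and identifying the two parametrized spheres of each edge. If the graph is a rooted tree, a \emph{branch} is the part of the sum beyond an edge. It is \emph{carried} by the ball of that edge on the side of the root.

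Fix a set $\P$ of types without boundary. We assume that it contains a noncompact type and, in the unoriented setting, a nonorientable one.

\begin{dfn}
Let $E$ be a connected $d$-manifold with compact boundary. A \emph{rich sum over $E$} is a noncompact sum along a rooted tree, with root piece $E$ and all other pieces in $\P$, such that:
\begin{enumerate}
\item[(R1)] every noncompact branch has pieces of all the types in $\P$;
\item[(R2)] every end of every piece is a limit of balls carrying noncompact branches.
\end{enumerate}
\end{dfn}

\begin{lem}[Absorption]\label{rich}
Any two rich sums over $\S^d$ are diffeomorphic.
\end{lem}

\begin{proof}
The method is that of the classification of open surfaces \cite{Ri}. A rich sum, and each of its noncompact branches, contains a smaller noncompact branch. This follows from (R2) if the first piece is noncompact, and otherwise from the finiteness of the number of its balls. By (R1) and (R2), it then contains infinitely many disjoint noncompact branches.

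We use two moves on a rich sum over $E$. \emph{Merging} incorporates into the root a piece adjacent to it. \emph{Grafting} detaches a branch and attaches it to another ball of the remainder. Neither changes the manifold, up to a diffeomorphism equal to the identity near $\partial E$. For grafting this is the disk theorem, the new ball being suitably parametrized; any parametrization will do if the remainder is nonorientable. Both moves preserve richness. Indeed they affect only finitely many branches, so (R2) persists, and every noncompact branch contains an unaffected noncompact one.

Let $E_1$ be any finite connected sum of $E$ with members of $\P$. The moves turn a rich sum over $E$ into a rich sum over $E_1$. For each required piece in turn, choose a branch beginning with it and disjoint from some noncompact branch, graft it on the root, and merge. In the unoriented setting the remainder is nonorientable, so both ways of summing are available.

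Now let $R,R'$ be rich over $E$, and $K\subset R$ compact. In $R$, merge until $K$ lies in the root and misses its balls. Take in the root a compact neighborhood $Q_0$ of $K\cup\partial E$, whose frontier is smooth and misses the balls, and whose complement has no relatively compact component. Merge also the compact branches carried by $Q_0$. Call $E_1$ the new root and $Q_1$ what $Q_0$ has become. Let $Q$ be $Q_1$ minus the interiors of its balls, slightly enlarged. The closures $E^1,\dots,E^m$ of the components of $E_1\setminus Q$ are noncompact, or are balls carrying a noncompact branch. So the components of $\overline{R\setminus Q}$ are rich sums over the $E^i$.

Turn $R'$ into a rich sum over $E_1$. By finitely many graftings, put a noncompact branch on each $E^i$ which is a ball, and move into $E^1$ all the balls that meet $Q$. Then $Q$ is a domain in $R'$ as well, and the complementary components are again rich sums over the $E^i$.

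We have extended the identity of $\partial E$ over $K$, and are left with finitely many problems of the initial form. Start from $E=\S^d$ and repeat, taking $K$ alternately from exhaustions of the two given sums. The partial diffeomorphisms fit together into a global one.
\end{proof}

Next, let $I$ be a finite disjoint union of compact intervals, and $T$ a finite disjoint union of lines. Give $\Int I$ and $T$ equivalence relations, each contained in a countable union of graphs of smooth local maps. An embedding $e:I\to T$ defines a bipartite graph. Its vertices are the equivalence classes, and each $y\in\Int I$ is an edge joining the class of $y$ to that of $e(y)$.

\begin{lem}[General position]\label{cycles}
After a $C^\infty$-small perturbation of $e$ that keeps its jets at $\partial I$, every component of this graph has at most one cycle.
\end{lem}

\begin{proof}
A component with two cycles contains a finite subgraph with $m$ edges $y_1,\dots,y_m$ and $k<m$ vertices. The $2m$ coordinates of the point $(y_i,e(y_i))_{i\le m}$ of $(I\times T)^m$ fall into $k$ classes. So this point lies in one of countably many compact sets $Q$, independent of $e$, with two properties: $Q$ is a smooth image of a cube of dimension less than $m$, and on $Q$ the coordinates $y_i$ stay in disjoint compact subintervals of $\Int I$.

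That no such point lie in a given $Q$ is an open condition on $e$. It is also dense. Indeed, add to $e$ a function equal to a small constant $s_i$ on the $i$-th subinterval. The bad values of $(s_i)\in\R^m$ form a smooth image of the cube, which has measure zero. Baire's theorem concludes.
\end{proof}

Finally we fix the holonomy of the local models. Choose
$$-1/2<a<b<0<b'<a'<1/2.$$
Let $\alpha$ be a diffeomorphism of $\R$ supported in $[a,a']$, with $\alpha(y)>y$ on $(a,a')$ and $\alpha(b)>b'$. Let $v$ be a vector field supported in $[b,b']$ and positive on $(b,b')$, and $\beta$ its time-one map. The field
$$u:=v-\alpha_*v,$$
which we also regard as a function, has time-one map $\phi:=[\beta,\alpha]$. It takes both signs, $u(0)>0$, and we may scale it to be as small as we like.

Let $\Theta$ be a 2-torus minus an open disk, with angle $\theta$ on a collar of $\partial\Theta=\R/\Z$. The suspension of $\alpha,\beta$ foliates $\Theta\times[-1/2,1/2]$. It is defined by a form $\sigma$ with $\sigma(\partial_y)=1$, equal to $dy$ near $y=\pm1/2$ and to $dy+u(y)\,d\theta$ near $\partial\Theta$. For $j=-2,\dots,2$, put $K_j:=[j-1/2,j+1/2]$ and let $\sigma_j$ be the translate of $\sigma$ to $\Theta\times K_j$.

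\begin{dfn}\label{block}
A \emph{block} is a compact $n$-manifold $X$ with a function $h:X\to[-3,3]$, such that $\partial X=h^{-1}(\pm3)$, and with a foliation defined by a nonsingular form as follows. Where $|h|\ge5/2$ the form is $dh$. On each $h^{-1}(K_j)$ it is $(p_j,h)^*\sigma_j$, for some map $p_j$ to $\Theta$.
\end{dfn}

The function $h$ may have critical points. The next lemma is an elementary instance of the stability of proper leaves; compare \cite{Di}.

\begin{lem}\label{frequent}
Every leaf of a block is frequent.
\end{lem}

\begin{proof}
Let $G$ be the group generated by the five translates of $\alpha$ and of $\beta$. Every $y\in[-3,3]$ lies in a nondegenerate compact interval $J$ such that each $g\in G$ either is the identity on $J$ or maps $J$ off itself. Indeed, if $G$ fixes $y$, take an interval of fixed points. Otherwise, up to an integer translation and a power of $\alpha$, we have $b<y\le\alpha(b)$. If $y\ge b'$, take $J=[b',\alpha(b)]$, on which every $g$ is a power of $\alpha$. If $y<b'$, take $J=[y,y']$ with $y<y'<\beta(y)$, on which every $g$ is some $\alpha^k\beta^l$.

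The foliation is defined by finitely many local submersions to $[-3,3]$, which differ locally by elements of $G$. Fix a transverse line field. By compactness there is $\epsilon>0$ such that, for every $x\in X$, one of the submersions, say $q$, maps a transverse arc through $x$ onto the $\epsilon$-neighborhood of $q(x)$ in $[-3,3]$.

On a given leaf $L$, the submersions take their values in one orbit $Gy$. Take $J\ni y$ as above. Its distinct translates are disjoint, so only finitely many have length at least $\epsilon$. Shrink $J$ until none has. For $x\in L$ with $q(x)=gy$, and $t\in J$, let $\Phi(x,t)$ be the point of the arc through $x$ where $q=gt$. On any translate of $J$, an element of $G$ is determined by its value at any one point. Hence $\Phi(x,t)$ depends neither on $g$ nor on $q$, and the same rule with $y$ and $t$ exchanged inverts $\Phi(\cdot,t)$. So $\Phi$ is an immersion which maps each $L\times t$ diffeomorphically onto a leaf.
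\end{proof}

\subsection{First step: a foliation with holes.}\label{first}
We use two classical results.

\begin{thm}[Asimov \cite{As}, Meyer \cite{Mey}]\

\begin{enumerate}
\item On a compact manifold of dimension at least $4$, a nonsingular vector field transverse to the boundary is homotopic, through such fields, to a Morse--Smale one.
\item A nonsingular Morse--Smale field $V$ on a closed manifold admits a function $f$ for which the closed orbits are nondegenerate critical circles, and such that $df(V)>0$ elsewhere.
\end{enumerate}
\end{thm}

Let $\Omega\subset M$ be a compact domain whose components have Euler characteristic zero and the homotopy type of complexes of dimension at most $n-2$. We ask that one component be a tubular neighborhood of a circle, which reverses the orientation if $M$ is nonorientable. Other components will be needed only in section \ref{gamma}. Put $Y:=\partial\Omega$.

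By Hopf's theorem, $\Omega$ has a nonsingular field pointing outwards along $Y$. Any two nonsingular fields over an $(n-2)$-complex are homotopic. So, after a homotopy, $V$ points out of $\Omega$. Apply Asimov's theorem on both sides of $Y$, and perturb near $Y$ to make the invariant manifolds transverse. Now $V$ is Morse--Smale on $M$.

Take Meyer's function $f$. Add to it a large multiple of a function that grows along $V$ from 0 to 1 across a collar of $Y$ and is locally constant elsewhere. After a small isotopy of $Y$, this makes $Y$ a regular level. By a small perturbation, give distinct values to the critical circles. Multiply $f$ by a large constant, so that the \emph{slabs} $f^{-1}[c-3,c+3]$ around the critical values $c$ are disjoint from one another and from $Y$.

Near one point of each critical circle there are coordinates $(t,x,z)\in\R\times\R^k\times\R^m$, with $k+m=d$, in which
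$$f=c-|x|^2+|z|^2.$$
If the constant was large enough, the chart contains the disk
$$\Delta:=\{t=0,\ |x|^2+|z|^2\le9\}.$$
Its boundary meets the slab in $\S^{k-1}\times\S^{m-1}\times[-3,3]$, which is empty if $km=0$. Each component of this intersection has in the slab a small tubular neighborhood
$$H=B\times[-3,3],\qquad B=\D^2\times\Sigma,\qquad y=f-c,$$
where $\Sigma$ is $\S^{n-3}$ or a product of two spheres of positive dimensions. We call $H$ a \emph{hole}, and $\partial B\times[-3,3]$ its \emph{side}.

On the slab minus the holes, $\Delta$ is dual to a map $\vartheta$ to $\R/\Z$. By a homotopy, arrange that $\vartheta=\theta$ near the sides and that $d\vartheta(V)>0$ along the critical circle, which meets $\Delta$ once. The form
\begin{equation}\label{base}
df+u(f-c)\,d\vartheta
\end{equation}
is integrable. It is positive on $V$ near the circle because $u(0)>0$, and everywhere else once $u$ is small enough. We fix such a $u$, the same for all the slabs. Together with $df$ outside the slabs, these forms foliate $M$ minus the holes.

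\subsection{Second step: the filling of a hole.}\label{second}
This paragraph follows Thurston \cite{T76} as modified by Meigniez \cite{Me}. We go through the construction because we need it to yield blocks.

\begin{lem}[Rolling up]\label{rolling}
There are $r\in\{1,2\}$, disjoint tubes $N_j=\D^2\times\Sigma_j$ in $\Int B$ $(0\le j\le r)$, and maps $\theta_j:B\setminus\Int N_j\to\R/\Z$, such that:
\begin{enumerate}
\item near $\partial N_j$, the map $\theta_j$ is the angle of $\D^2$; near $\partial B$, one has $\theta_0=\theta$ and $\theta_j=0$ for $j>0$;
\item near $N_j$, every $\theta_k$ with $k\ne j$ factors through $\Sigma_j$, and $\theta_{l(j)}$ is a submersion, where $l(j):=j+1$ for $j<r$ and $l(r):=r-1$;
\item $N_r$ lies in a ball of $\Int B$.
\end{enumerate}
\end{lem}

\begin{proof}
View $\S^k\times\S^1$ as the boundary of a neighborhood of a circle in $\S^{k+2}$, and remove a ball on each side. This embeds it in $\D^1\times\S^{k+1}$, as a hypersurface homologous to $\S^{k+1}$. If $\Sigma$ is a sphere, let $r=1$ and let $\Sigma_0$ be this hypersurface of $\D^1\times\Sigma\subset B$. Otherwise let $r=2$ and let $\Sigma_0\subset B$ be the product of two such hypersurfaces. In both cases $\Sigma_0$ has trivial normal bundle and is homologous to $\Sigma$. Duality gives $\theta_0$, and a trivialization of a thin tube $N_0$ for which (1) holds.

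Over one fibre of the projection of $\Sigma_0$ to its first circle factor, take the bundle $W_1$ of normal disks, with a radius larger than that of $N_0$. Let $\Sigma_1:=\partial W_1$ and let $\theta_1$ be dual to $W_1$. On $\Sigma_0$, the map $\theta_1$ is homotopic to that projection. On $\Sigma_1$, the map $\theta_0$ is homotopic to the angle of the disks. If $r=2$, define $\Sigma_2$ and $\theta_2$ in the same way from $\Sigma_1$ and the second circle factor of $\Sigma_0$. Homotopies of the $\theta_j$ give (1) and (2).

The sphere $\S^k\times*$ has codimension two in $\D^1\times\S^{k+1}$, so it misses some segment $\D^1\times*$ and lies in a ball. For small radii, $N_r$ is close to this sphere, or to the product of two such spheres. Hence (3).
\end{proof}

Given a ball $D\subset\Int B$, we enlarge $H$ by a \emph{gallery} $D\times[3,5]$:
$$\hat H:=H\cup(D\times\R/8\Z).$$

\begin{pro}\label{filling}
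There are a nonsingular integrable form $\omega$ on $\hat H$ and a map $h:\hat H\to\R/8\Z$ such that:
\begin{enumerate}
\item $h=y$ near $\partial\hat H$; moreover $\omega=dy+u(y)\,d\theta$ near the side of $H$, and $\omega=dy$ near the rest of $\partial\hat H$;
\item the closure of $h^{-1}(3,5)$ is a product $C\times[3,5]$ foliated by the height, where $C$ is compact, connected and bounded by $\partial D$;
\item $H':=h^{-1}[-3,3]$ is as in definition \ref{block}, except that its boundary also includes the side of $H$, near which $p_0=\theta$ and the other $p_j$ equal $0\in\partial\Theta$;
\item every leaf of $H'$ meets the side.
\end{enumerate}
\end{pro}

\begin{proof}
After an isotopy, $N_r\subset\Int D$. Put $u_0:=u$ and $u_k(y):=u(y-k)+u(y+k)$ for $k=1,2$. Let $I_j:=[-3,3]$ for $j<r$, and $I_r:=\R/8\Z$. Outside the $N_j\times I_j$, set
$$h:=y,\qquad\omega:=dy+\sum_ku_k(y)\,d\theta_k.$$

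Fix $j$ and write $l=l(j)$. On $N_j\times I_j$ we take for $h$ a map $\D^2\times I_j\to I_j$, obtained from $y$ by creating two critical points of indices 1 and 2, with values $c_1$ and $c_2$. Its levels are connected. Over the open arc going up from $c_1$ to $c_2$, they are copies of $\Theta$. For $j<r$ take $c_1=-l$ and $c_2=l$, the modification being done within $|y|<5/2$. For $j=r$ take $c_1=l+\delta$ and $c_2=l-\delta$ with $\delta>0$ small, so that the arc goes almost all round the circle. In both cases $u_l>0$ at $c_1$ and $c_2$, and the arc contains $K_{\pm j}$.

Identify $h^{-1}(K_{\pm j})\subset\D^2\times I_j$ with $\Theta\times K_{\pm j}$, extending the product structure near $\partial\D^2$. Let $\omega'$ be $\sigma_{\pm j}$ there and $dh$ elsewhere. On $N_j\times I_j$, set
\begin{equation}\label{tube}
\omega:=\omega'+\eta,\qquad\eta:=\sum_{k\ne j}u_k(h)\,d\theta_k.
\end{equation}
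This matches the outer formula. Both are integrable, since at each value of $h$ at most one of the modifications is in effect. The forms $\omega'$ and $\eta$ are the components of $\omega$ along $\D^2\times I_j$ and $\Sigma_j$. The first vanishes only at the two critical points, where the second is a positive multiple of $d\theta_l\neq0$. So $\omega$ is nonsingular.

Property (1) is clear, and (2) holds with
$$C=(D\setminus\Int N_r)\cup(\Theta\times\Sigma_r).$$
For (3), let $p_{\pm j}$ be $\theta_j$ outside $N_j\times I_j$. Inside, let it be the projection to $\Theta$, with a thin collar crushed onto $\partial\Theta$. If $r=1$, let $p_{\pm2}=0$. For (4), note that in each slice $\D^2\times*\times I_j$, the levels of $h$ and the leaves of $\sigma_{\pm j}$ reach $\partial\D^2\times*\times I_j$. Outside the tubes, the foliation of $H'$ is a suspension over a connected base containing $\partial B$.
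\end{proof}

All the balls of $B$ being isotopic, we may regard $H'$ and $C$ as independent of $D$. Let $\hat C$ be $C$ capped with a ball.

Replacing every hole $H$ of a slab by $H'$ gives a block. We call \emph{base pieces} the leaves of these blocks, and the components of the levels of $f$ outside the slabs. All are frequent. Among them is a component of $Y$ which is an $\S^{d-1}$-bundle over the circle, nonorientable exactly when $M$ is.

\subsection{Third step: plugs and galleries.}\label{third}
Take a $(d-1)$-disk in $\Int\D^d$, a tubular neighborhood $B=\D^2\times\S^{n-3}$ of its boundary, and a map $\vartheta:\D^d\setminus\Int B\to\R/\Z$ dual to the disk, equal to $\theta$ near $\partial B$ and to $0$ near $\partial\D^d$. The \emph{plug} is $\D^d\times[-3,3]$, with the hole $B\times[-3,3]$, and foliated elsewhere by $dy+u(y)\,d\vartheta$. Its holonomy is generated by $\phi$.

Replace the hole by $H'$, and glue a second $\D^d\times[-3,3]$ along $\partial\D^d\times[-3,3]$. This gives a block, whose leaves we call \emph{plug pieces}. They are frequent. Some are noncompact, since $\phi$ has infinite orbits.

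Return to the foliation of the first step, on the complement of the closed holes. Near a hole its leaves contain the radii of $\D^2$, so some compact set meets all the leaves. Hence there are finitely many disjoint flow boxes $\R^d\times\R$ such that every leaf meets one of them at a height in $(-1,1)$. In each box we insert two plugs, over two disjoint balls of $\R^d$, through increasing embeddings $e_\pm:[-3,3]\to\R$. This adds $g_\pm:=e_\pm\phi e_\pm^{-1}$ to the holonomy. We arrange that
$$g_\pm(x)=x+\frac{x\pm2}{100}\qquad\text{for }|x|\le3/2.$$
For this, let $e_\pm$ carry a part of the field $u$ where $\pm u>0$ onto the field $\log(1.01)\,(x\pm2)\,\partial_x$ on $[-7/4,7/4]$. Let $M_0$ be $M$ minus all the closed holes, old and new. It is connected.

\begin{lem}\label{minimal}
The foliation of $M_0$ is minimal, and remains so after any $C^1$-small change of the $e_\pm$.
\end{lem}

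\begin{proof}
Let $A\subset\R$ be closed, invariant under $g_\pm$ and their inverses, and meet $[-1,1]$. On $[-3/2,3/2]$, the map $g_+$ moves each point to the right, by less than $1/20$. So the components of $\R\setminus A$ meeting $[-1,1]$ are shorter than $1/10$. If there are any, take a longest one, and a point $x\in[-1,1]$ in it. Apply $g_+$ if $x\le0$, and $g_-$ otherwise. The image is a longer component meeting $[-1,1]$, which is absurd. So $A\supset[-1,1]$.

Now let $x$ be in the closure of a leaf $L$. The leaf of $x$ meets some box, outside the plugs, at a height in $(-1,1)$. So $\bar L$ contains a transverse open interval meeting that leaf, and hence a neighborhood of $x$. Thus $\bar L$ is open, and equals $M_0$.
\end{proof}

Form the graph whose vertices are the base pieces and the pieces of each plug, with one edge for each plug and each $y\in[-3,3]$. This edge joins the two pieces on either side of the sphere $\partial\D^d\times y$. The edges with $y=\pm3$ end at vertices of valence one. The others form a graph as in lemma \ref{cycles}, with one interval and one line for each plug. The equivalence relations are those of lying in the same piece. They do not depend on the embeddings, and they are covered by the countably many holonomy maps. Perturbing the $e_\pm$, we obtain that
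\begin{equation}\label{one}
\text{\emph{every component of this graph has at most one cycle.}}
\end{equation}

In a minimal foliation, any two points are joined by a positive transversal, since the set reached from a point is open and saturated. So we can join the top of each hole to its bottom by a positive transverse arc in $M_0$, closing up a vertical segment of the hole. We may assume that the closed curve preserves the orientation of $M$; otherwise let it go round twice, passing once beside the hole. In general position the arcs are embedded and disjoint. Thin tubes around them are galleries $D\times[3,5]$, foliated by the height.

Fill each $\hat H\subset M$ by proposition \ref{filling}, and call $\F$ the resulting foliation of $M$. Every leaf of $\F$ meets the open set $M\setminus\bigcup\hat H$. It is dense there, because removing the plaques of the galleries does not disconnect a leaf of $M_0$. Its closure is saturated, and so contains all the leaves. Hence $\F$ is minimal.

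\subsection{Fourth step: identifying the leaves.}\label{fourth}
Let $\P$ consist of the types of the base pieces, of the plug pieces, and of the manifolds $\hat C$. By lemma \ref{rich}, the following proposition shows that the leaves of $\F$ are pairwise diffeomorphic.

\begin{pro}
Every leaf of $\F$ is a rich sum over $\S^d$.
\end{pro}

\begin{proof}
By construction, a leaf $L$ arises from the sum $L_0$ along one component of the graph in \eqref{one}: each plaque $D\times y$ of a gallery $(3<y<5)$ which lies in $L_0$ is replaced by a copy of $C$.

Let $A$ be a closed noncompact domain of $L$ with compact boundary. It contains balls of $L$ whose radii tend to infinity and whose centers converge in $M$. So its closure contains a whole leaf, and $A$ is dense in $M$. Up to compact sets, such domains of $L$ correspond to such domains of $L_0$. Therefore any closed noncompact domain $A\subset L_0$ with compact boundary is dense in $M_0$, even after the removal of a compact set.

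The pieces being frequent, each of their types fills a nonempty open subset of $M_0$. Moreover, noncompact pieces fill an open subset of each plug, and there are at least two plugs. Consequently:
\begin{enumerate}
\item[(a)] $A$ meets pieces of all the base and plug types, and contains infinitely many plaques of every gallery;
\item[(b)] $A$ meets at least two noncompact pieces.
\end{enumerate}

Shrink each plaque of a gallery to a ball missing the gluing spheres. This presents $L$ as the sum along the same graph, with extra vertices of valence one bearing the pieces $\hat C$. If the graph has a cycle, delete one edge of it. By the disk theorem, restoring this edge amounts to a connected sum with an $\S^{d-1}$-bundle over the circle. In the oriented setting this is $\S^1\times\S^{d-1}$. In the unoriented setting the rest is nonorientable by (a), so we may take the nonorientable bundle. In both cases the bundle belongs to $\P$, and we add it as one more vertex of valence one. Finally we add a root $\S^d$.

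Now $L$ is a sum along a rooted tree. Up to a compact set, a noncompact branch corresponds to a domain $A$ as above, so (a) gives (R1). Take a small closed neighborhood, with compact boundary, of an end of a piece, together with the branches that it carries. This also corresponds to such a domain. By (b), one of these branches contains a noncompact piece. This gives (R2).
\end{proof}

\section{The homotopy class as a $\G$-structure.}\label{gamma}

Homotopy classes of $\G$-structures on $M$ correspond to homotopy classes of maps $M\to\BG$ \cite{Ha}. Let $\hat S$ be a closed oriented surface and $\rho:\pi_1\hat S\to\diff_c(-3,3)$ a homomorphism. The associated foliation of $\hat S\times[-3,3]$ descends to a $\G$-structure on the topological suspension of $\hat S$, and so defines a class in $H_3(\BG)$.

\begin{thm}[Mather \cite{Ma}, Thurston \cite{T74}]\label{mather}
The space $\BG$ is $2$-connected. The above construction induces an isomorphism from $H_2$ of the discrete group $\diff_c(-3,3)$ onto $H_3(\BG)=\pi_3(\BG)$.
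\end{thm}

Write $S$ for $\hat S$ minus an open disk, and $S_y$ for the connected covering of $S$ whose fibre is the $\rho$-orbit of $y$.

\begin{lem}\label{surface}
Every element of $\pi_3(\BG)$ comes from some $\rho$ supported in $[-2,2]$ such that the oriented surfaces $S_y$, for $|y|<2$, are pairwise diffeomorphic.
\end{lem}

\begin{proof}
Start from any representative on a connected surface, conjugated so as to be supported in $(-2,2)$. Let $\psi$ be supported in $[-2,2]$, without fixed point in the interior, and let $e$ be a diffeomorphism supported in $[-2,2]$. Take the connected sum with three tori, whose generators are sent to $(\psi,1)$, $(1,1)$ and $(e\psi e^{-1},1)$. The homology class is unchanged.

For $|y|<2$, cut the corresponding covering $\hat S_y$ of $\hat S$ along the lifts of the circle that splits off the last torus. By lemma \ref{cycles}, we can choose $e$ so that, for all such $y$, the dual graph has at most one cycle. Thanks to $\psi$, all its vertices have infinite valence. Root the graph at its cycle, or at any vertex if it is a tree.

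The base being compact, every neighborhood of an end of $\hat S_y$ contains infinitely many lifts of the circle. So it contains a whole branch, and hence infinitely many ends. It also contains lifts of the second torus, and of the removed disk. Thus the ends of $\Int S_y$ consist of a Cantor set of nonplanar ends and of a dense set of isolated planar ends, which are the boundary circles. This describes the space of ends up to homeomorphism, and the classification of surfaces \cite{Ri} applies.
\end{proof}

Let $\xi$ be three-dimensional. By 2-connectedness, its classifying map factors through a finite wedge of 3-spheres. By the Pontryagin construction, we may assume that it is
$$M\overset{q}{\longrightarrow}\bigvee_i\S^3\overset{(\zeta_i)}{\longrightarrow}\BG,$$
where $q$ collapses the complement of disjoint tubes $Z_i\times\R^3$, with $Z_i$ closed and connected, and projects each tube to $\R^3\subset\S^3$. Represent $\zeta_i$ by $(\hat S_i,\rho_i)$ as in lemma \ref{surface}. Embed $S_i\times[-1,0]$ in $\R^3$, preserving the orientation, with the origin interior to $S_i\times0$.

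In the first step we give $\Omega$ one more component for each $i$. It is $Z_i\times S_i\times[-1,0]$ with rounded corners, and with trivial handles of index 1 or 2 attached so that the Euler characteristic vanishes. We do this so that $Y$ contains $Z_i\times S_i$. There is then a collapsing map $Y\to\bigvee\hat S_i$.

Take a collar $Y\times[-3,3]$ of $Y$, disjoint from the slabs, whose horizontals are levels of $f$ and whose verticals are orbits of $V$. In it we replace the levels by the foliated bundle that the collapsing map induces from the $\rho_i$. Its leaves are now counted as base pieces, instead of those levels.

These leaves are frequent. Indeed, those which are not copies of a component of $Y$ lie over the component $Y_i\supset Z_i\times S_i$, for some $i$, and correspond to points $y\in(-2,2)$. Such a leaf is $Z_i\times(S_i)_y$, with a copy of $Y_i\setminus\Int(Z_i\times S_i)$ attached along each boundary component. Its type does not depend on $y$, since the diffeomorphisms of lemma \ref{surface} can be made to respect the parametrizations of the boundary circles.

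The third and fourth steps used no other property of these pieces, so they apply unchanged. We keep the plugs and the galleries away from the $Z_i$, which have codimension 3.

\begin{pro}\label{class}
The foliation $\F$ so obtained is homotopic to $\xi$.
\end{pro}

\begin{proof}
We build a space $\K$ with a $\G$-structure, and a continuous map $\pi:M\to\K$ which induces $\F$.

Begin with the line in which $f$ takes its values. In the range of each slab, replace each interval $K_j$ by $\Theta\times K_j$ with its two ends collapsed to points, endowed with $\sigma_j$. Replace likewise the range of the collar of $Y$ by the suspension of $\bigvee\hat S_i$. The maps $f$ and $(p_j,h)$ and the collapsing map define $\pi$ on the union of the base pieces, and $\pi$ induces their foliation. In the same way, each plug, with its hole replaced by $H'$, maps to an interval in which five suspensions of $\Theta$ are inserted.

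In any flow box we can make $\pi$ constant on the plaques, by composing it with a map that crushes each of them inside a slightly larger plaque. This does not change the induced structure. Do so where a plug is to be inserted. On the two sides of $\partial\D^d\times[-3,3]$ the maps are then given by two paths, functions of $y$, along both of which $y$ is a first integral. Identify the corresponding endpoints of these paths, and attach between them a 2-cell with first integral $y$. Map a collar of $\partial\D^d\times[-3,3]$ onto this cell. Having done this for all the plugs, we have $\K$.

Finally, make $\pi$ constant on the plaques of each gallery. Near the ends of the gallery it already is. On the gallery $\pi$ is now a path, and we use the same path on $C\times[3,5]$. Then $\pi$ is defined on $M$ and induces $\F$.

Let $O_i$ be a small open 3-ball of $\K$ about the origin of $S_i\times0$. We have $\pi^{-1}(O_i)=Z_i\times O_i$, with the given framing. The complement $\K'$ of the $O_i$ has the homotopy type of a 2-complex. So the classifying map of $\K$ factors, up to homotopy, through $\K/\K'=\bigvee\S^3$. The $i$-th sphere is the image of the fundamental class of the suspension of $\hat S_i$, so it represents $\zeta_i$. By the Pontryagin construction, the map $M\to\K/\K'$ is homotopic to $q$.
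\end{proof}

\section{The homotopy class as a hyperplane field.}\label{field}

Take $V$ positively transverse to $\tau$. We must show that a form defining $\F$ is homotopic, through nonsingular forms, to one that is positive on $V$.

Extend \eqref{base} over the holes by cutting off its second term. The extension is positive on $\partial_y$ in the holes, and on $V$ everywhere if $u$ was chosen small enough. The change made in the collar of $Y$ preserves transversality to $V$. Inserting a plug, whose hole is treated likewise, changes the form in a flow box within the convex set of forms positive on $\partial_y$. So, before the filling, we have a form on $M$ in the right homotopy class, which defines $\F$ outside the $\hat H$ and is positive on $\partial_y$ inside them.

The form $\omega$ of proposition \ref{filling} is positive on $\partial_y$ except in the $N_j\times I_j$. There, with the notation of \eqref{tube}, consider the linear homotopies
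$$\omega'+\eta\ \leadsto\ dh+\eta\ \leadsto\ dh+d\theta_l\ \leadsto\ dy+d\theta_l.$$
During the first two, the component along $\D^2\times I_j$ vanishes only at the critical points of $h$. At these points the component along $\Sigma_j$ is a positive multiple of $d\theta_l$. During the third, that component is $d\theta_l$ everywhere. So all these forms are nonsingular. Near the boundary of $N_j\times I_j$ they stay positive on $\partial_y$, and so the homotopy can be cut off there.

Thus $\omega$ is homotopic, relative to $\partial\hat H$, to a form positive on $\partial_y$, and by convexity to the form that we had before the filling. With paragraph \ref{fourth} and proposition \ref{class}, this proves theorem A.

\section{Complements}\label{complements}

For corollary \ref{cor_exist}, recall that a closed connected manifold has a hyperplane field exactly when its Euler characteristic vanishes, and take $\xi$ null-homotopic. Corollary \ref{cor_C1} follows, since by Tsuboi's theorem \cite{Ts} the classifying space of co-oriented $\G$-structures of class $C^1$ is contractible.

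\begin{cor}
In corollary \ref{cor_exist}, the Godbillon--Vey class can be any real multiple of an integral class of $H^3(M;\R)$. If $n\le5$, it can be any class.
\end{cor}

\begin{proof}
The Godbillon--Vey number maps $\pi_3(\BG)$ onto $\R$ \cite{T72}. Every class in $H^3(M;\Z)$ has a nonzero multiple induced by a map to $\S^3$ \cite{Se}. Hence the first assertion. If $n\le5$, the regular fibres of finitely many such maps can be made disjoint, and they define one map to a wedge of 3-spheres.
\end{proof}

The hypothesis on $\xi$ is used so that the holonomy which we do not control is carried by surfaces, whose coverings are classified (lemma \ref{surface}). A homology class of $\BG$ of higher degree would bring in coverings of manifolds of dimension 3 or more, possibly of uncountably many types. Whether theorem A holds for every smooth $\xi$ remains open.

\end{document}
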